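# Microlocal Multiplicities of Arbitrary Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Y. Wang's conjecture that the microlocal multiplicity of every matroid is non-negative, and we determine when it is zero. These results come from a stronger positivity theorem for a polynomial in two variables. For a complex hyperplane arrangement, this polynomial specializes to the Milnor numbers, with intersection cohomology coefficients, of generic forms of every degree on the reciprocal plane.

## §0. Introduction

Let $E$ be a finite set, and let $L\subseteq\mathbb C^E$ be a $d$-dimensional linear subspace which lies in no coordinate hyperplane. The coordinate functions on $L$ define a loopless matroid $M$ of rank $d$. The *reciprocal plane* of $L$ is the cone
$$X:=\overline{\{(x_i^{-1})_{i\in E}\ |\ x\in L\cap(\mathbb C^*)^E\}}\subseteq\mathbb C^E .$$
It is an affine neighborhood of the most singular point of the matroid Schubert variety of $L$.

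The intersection complex $\mathbf{IC}^\bullet$ of $X$ has two basic invariants at the origin. One is its stalk. By Elias, Proudfoot, and Wakefield [**E-P-W**], the Poincaré polynomial of the stalk is the Kazhdan–Lusztig polynomial $P_M(t)$. This polynomial is defined for every matroid, and Braden, Huh, Matherne, Proudfoot, and B. Wang [**BHMPW**] proved that its coefficients are always non-negative.

The other invariant is the coefficient of $T^*_{\mathbf 0}\mathbb C^E$ in the characteristic cycle or, equivalently, the dimension of the vanishing cycles along a generic linear form. Y. Wang [**W**] showed that this number also depends only on $M$, and that it is given by the following formula. Here $\chi$ is the characteristic polynomial, and $M|F$ and $M/F$ are the restriction and the contraction.

**Definition 0.1.** The *microlocal multiplicity* of a loopless matroid $M$ of rank $d$ is
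$$m_M:=(-1)^d\sum_{F\text{ a flat}}2^{\operatorname{rk}F}\,\chi_{M|F}(1/2)\,P_{M/F}(1).$$

If $M$ is realizable over $\mathbb C$, then $m_M\geq0$, because $\mathbf{IC}^\bullet$ is perverse. Wang conjectured that $m_M\geq 0$ for all $M$. This does not follow termwise from [**BHMPW**], since the sign of a summand alternates with the rank of $F$. We know of no earlier proof of the conjecture.

We shall work with a polynomial which contains $m_M$ as one of its values. Throughout the paper, $u$ and $t$ are variables and $q:=1+t+u$. We define the *Milnor polynomial* of $M$ by
$$\Phi_M(u,t):=(-1)^d\sum_{F}q^{\operatorname{rk}F}\,\chi_{M|F}(t/q)\,P_{M/F}(t),$$
so that $m_M=\Phi_M(0,1)$. Our main result, which combines Theorem 4.1 and Corollary 4.4, is:

**Theorem 0.2.** *Let $M$ be any loopless matroid of rank $d$. Then there are non-negative integers $c_{ij}(M)$ such that*
$$\Phi_M(u,t)=\sum_{i+2j\leq d}c_{ij}(M)\,u^i\,t^j\,(1+t)^{d-i-2j}.$$
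*In particular, $m_M\geq0$.*

*Moreover, $m_M=0$ if and only if $M$ has a connected component of rank one. If $d\geq2$, then $m_M\geq2^{d-2}\beta(M)$, where $\beta$ is Crapo's invariant, and equality holds for $d=2,3$.*

The proof rests on a recursion for $\Phi_M$ in which no minus sign appears. We obtain it by combining deletion–contraction for the characteristic polynomial with the deletion formula for Kazhdan–Lusztig polynomials of Braden and Vysogorets [**B-V**]. The minus sign in the first is absorbed by the drop in rank. The correction terms in the second occur only in even corank, and [**BHMPW**] shows that their coefficients are non-negative.

The closest earlier argument is that of Ferroni, Matherne, Stevens, and Vecchi [**FMSV**], who combined [**B-V**] with [**BHMPW**] to prove that the $Z$-polynomial of a matroid is $\gamma$-positive. Proposition 1.2 shows that $\Phi_M$ is an alternating combination of $Z$-polynomials, so their theorem does not determine its sign.

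In Section 1, we fix notation and give the elementary properties of $\Phi_M$. In Section 2, we identify $\Phi_M(k-1,1)$ with a Milnor number when $M$ is realizable; the later proofs do not depend on this. Section 3 contains the recursion. In Section 4, we prove Theorem 0.2, together with a monotonicity statement for minors and an upper bound for inverse Kazhdan–Lusztig polynomials.

## Section 1. THE MILNOR POLYNOMIAL

Let $M$ be a loopless matroid of rank $d$ on $E$. We write $\mathcal L(M)$ for its lattice of flats and $\operatorname{mob}$ for the Möbius function of this lattice. Thus
$$\chi_M(x)=\sum_{G\in\mathcal L(M)}\operatorname{mob}(\emptyset,G)\,x^{d-\operatorname{rk}G}=(-1)^d\,T_M(1-x,0),$$
where $T_M$ is the Tutte polynomial. A polynomial $a(t)$ is *palindromic of degree $r$* if $t^ra(1/t)=a(t)$.

We shall use the following facts about Kazhdan–Lusztig polynomials.

**(P1)** $P_M\in\mathbb Z[t]$ depends only on $\mathcal L(M)$. It equals $1$ if $d=0$, and it has degree less than $d/2$ if $d>0$. It is multiplicative on direct sums, and so it equals $1$ on Boolean matroids [**E-P-W**].

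**(P2)** The polynomial $Z_M(t):=\sum_Ft^{\operatorname{rk}F}P_{M/F}(t)$ is palindromic of degree $d$ [**P-X-Y**].

**(P3)** The coefficients of $P_M$ are non-negative [**BHMPW**].

**Definition 1.1.** We set
$$K_M(u,t):=q^d\chi_M(t/q)=\sum_{G}\operatorname{mob}(\emptyset,G)\,q^{\operatorname{rk}G}\,t^{d-\operatorname{rk}G}.$$
The definition of the Milnor polynomial then reads
$$(-1)^d\,\Phi_M=\sum_{F\in\mathcal L(M)}K_{M|F}\,P_{M/F}.\tag{$*$}$$

The polynomial $\Phi_M$ has integer coefficients and depends only on $\mathcal L(M)$. In particular, deleting one of two parallel elements does not change it. If $d=0$, then $\Phi_M=1$.

**Proposition 1.2.**

i) $\Phi_{M\oplus N}=\Phi_M\Phi_N$.

ii) *If $M$ is Boolean, then $\Phi_M=u^d$.*

iii) $\displaystyle \Phi_M=(-1)^d\sum_G\operatorname{mob}(\emptyset,G)\,q^{\operatorname{rk}G}\,Z_{M/G}(t)$.

*Proof.* The lattice of a direct sum is the product of the lattices, and both $K$ and $P$ are multiplicative. This proves i). In rank one, $(*)$ gives $-\Phi_M=1+(t-q)=-u$, and so ii) follows from i). For iii), substitute the expansion of $K_{M|F}$ into $(*)$ and, for fixed $G$, sum over the flats $F\supseteq G$. $\square$

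## Section 2. MILNOR NUMBERS ON THE RECIPROCAL PLANE

In this section only, $M$ is realized by $L\subseteq\mathbb C^E$, and $X$ is as in the introduction.

For $F\subseteq E$, let $X_F$ be the set of points of $X$ whose non-zero coordinates are exactly those indexed by $F$. By [**P-S**], $X_F$ is non-empty precisely when $F$ is a flat. In that case, it is the coordinatewise inverse of $L_F\cap(\mathbb C^*)^F$, where $L_F$ is the projection of $L$ to $\mathbb C^F$; this projection realizes $M|F$. By [**E-P-W**], the stalk of the perverse sheaf $\mathbf{IC}^\bullet$ at a point of $X_F$ has Euler characteristic $(-1)^dP_{M/F}(1)$.

Let $f$ be a generic form of degree $k\geq1$ on $\mathbb C^E$.

**Lemma 2.1.** *For every non-empty flat $F$,*
$$\chi_{\rm top}\big(X_F\cap f^{-1}(1)\big)=-K_{M|F}(k-1,1).$$

*Proof.* The restriction of $f$ to $\mathbb C^F$ is generic, so we may assume that $F=E$. Let $W$ be the wonderful compactification of $\mathbb P(L\cap(\mathbb C^*)^E)$, with normal crossing boundary $D$. Inversion of the coordinates extends to a morphism $W\to\mathbb P(\mathbb C^E)$. Let $b$ be the pull-back of the hyperplane class.

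We need the formula
$$\sum_j y^j\int_W b^j\,c_{d-1-j}\big(\Omega^1_W(\log D)\big)=\frac{(1+y)^d}{y}\;T_M\Big(\frac y{1+y},\,0\Big).$$
This is a specialization of Theorem A of [**BEST**], using the descriptions there of the class of $W$ and of its logarithmic tangent bundle.

By Bertini's theorem, the zero locus $V\subseteq W$ of $f$ is smooth and transverse to the strata of $D$. Hence
$$\chi_{\rm top}\big(W-(D\cup V)\big)=\int_W\frac{c\big(T_W(-\log D)\big)}{1+kb}=(-1)^{d-1}\frac{(1+k)^d}{k}\;T_M\Big(\frac k{1+k},\,0\Big).$$
The set $X_E\cap f^{-1}(1)$ is a $k$-sheeted covering space of $W-(D\cup V)$. Its Euler characteristic is therefore $-(1+k)^d\chi_M\big(1/(1+k)\big)$. $\square$

For $k=1$, this number is, up to sign, the reciprocal maximum likelihood degree computed in [**EFSS**].

Choose a conical Whitney stratification which refines the $X_F$. By Bertini's theorem and Euler's relation, $f$ has no stratified critical point other than the origin. The perverse sheaf $\phi_f[-1]\mathbf{IC}^\bullet$ is then supported at the origin, and so it is concentrated in degree zero. Its dimension $\mu_{\mathbf 0}(f;\mathbf{IC}^\bullet)$ is the Milnor number with perverse coefficients, in the sense of [**M**, 3.9].

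**Proposition 2.2.** $\mu_{\mathbf 0}(f;\mathbf{IC}^\bullet)=\Phi_M(k-1,1)$.

*Proof.* The Milnor number is the Euler characteristic of the stalk of $\mathbf{IC}^\bullet$ at $\mathbf 0$, minus the Euler characteristic of the Milnor fibre with coefficients in $\mathbf{IC}^\bullet$. By homogeneity, the latter may be computed on $X\cap f^{-1}(1)$. Thus
$$\mu_{\mathbf 0}(f;\mathbf{IC}^\bullet)=(-1)^d\Big(P_M(1)-\sum_{F\neq\emptyset}\chi_{\rm top}\big(X_F\cap f^{-1}(1)\big)\,P_{M/F}(1)\Big).$$
Now apply Lemma 2.1 and $(*)$. $\square$

*Remark 2.3.* The case $k=1$ is Wang's formula. A normal slice to $X_F$ is the reciprocal plane of $M/F$, so the coefficient of the conormal variety of $\overline{X_F}$ in the characteristic cycle is $m_{M/F}$; see [**W**]. For an arbitrary matroid, the collection $\{m_{M/F}\}_F$ plays the role of this cycle, and Wang's conjecture says that it is effective.

## Section 3. DELETION AND CONTRACTION

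We return to an arbitrary loopless matroid $M$ of rank $d$.

**Throughout this section, $e\in E$ is not a coloop, and $\{e\}$ is a flat.**

Thus $N:=M\backslash e$ is loopless of rank $d$, and $M/e$ is loopless of rank $d-1$.

**Definition 3.1.** Let $\mathcal S$ be the set of all $H\subseteq E-e$ such that both $H$ and $H\cup e$ are flats of $M$. For $H\in\mathcal S$ with $d-\operatorname{rk}H$ even, let $\tau_H$ be the coefficient of $t^{(d-\operatorname{rk}H-2)/2}$ in $P_{M/(H\cup e)}$. If $d-\operatorname{rk}H$ is odd, let $\tau_H:=0$.

Since $e$ is not a coloop, $E-e$ is not a flat of $M$. Therefore $H\cup e\neq E$, and $d-\operatorname{rk}H\geq2$, for all $H\in\mathcal S$.

The map $F\mapsto F-e$ sends $\mathcal L(M)$ onto $\mathcal L(N)$. For $G\in\mathcal L(N)$, set
$$a_G(t):=\sum_{\substack{F\in\mathcal L(M)\\ F-e=G}}t^{\operatorname{rk}F-\operatorname{rk}G}\,P_{M/F}(t).$$

The next lemma and its proof are due to Braden and Vysogorets [**B-V**]. We give the argument because we need the statement for all $G$ at once.

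**Lemma 3.2** ([**B-V**]). *For all $G\in\mathcal L(N)$,*
$$a_G=P_{N/G}+\sum_{H\in\mathcal S,\ H\supseteq G}\tau_H\,t^{(d-\operatorname{rk}H)/2}\,P_{(N|H)/G}.$$

*Proof.* Denote the right-hand side by $a'_G$. We first show that
$$\deg(a_G-a'_G)<(d-\operatorname{rk}G)/2,\tag{$\dagger$}$$
where the zero polynomial has degree $-\infty$.

If $G=E-e$, then $a_G=a'_G=1$. Suppose that $G\neq E-e$. By (P1), the polynomial $P_{N/G}$ and all summands of $a'_G$ with $H\neq G$ have degree less than $(d-\operatorname{rk}G)/2$. Let $\overline G$ be the closure of $G$ in $M$; it is either $G$ or $G\cup e$.

If $G\notin\mathcal S$, then $\overline G$ is the only flat of $M$ over $G$. Thus $a_G=P_{M/\overline G}$, and $(\dagger)$ follows from (P1).

If $G\in\mathcal S$, then $a_G=P_{M/G}+tP_{M/(G\cup e)}$. By (P1), the only possible term of $a_G$ of degree at least $(d-\operatorname{rk}G)/2$ is $\tau_G\,t^{(d-\operatorname{rk}G)/2}$. This is exactly the summand of $a'_G$ with $H=G$, so $(\dagger)$ holds again.

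Next, summing over the flats $G'\supseteq G$ of $N$, we find that
$$\sum_{G'\supseteq G}t^{\operatorname{rk}G'-\operatorname{rk}G}\,a_{G'}=Z_{M/\overline G}$$
and
$$\sum_{G'\supseteq G}t^{\operatorname{rk}G'-\operatorname{rk}G}\,a'_{G'}=Z_{N/G}+\sum_{H\in\mathcal S,\ H\supseteq G}\tau_H\,t^{(d-\operatorname{rk}H)/2}\,Z_{(N|H)/G}.$$
By (P2), both are palindromic of degree $d-\operatorname{rk}G$.

Assume, by descending induction, that $a_{G'}=a'_{G'}$ whenever $G'\supsetneq G$. Subtracting the two sums shows that $a_G-a'_G$ is palindromic of degree $d-\operatorname{rk}G$. By $(\dagger)$, it is zero. $\square$

The weights $t^{\operatorname{rk}F-\operatorname{rk}G}$ in the definition of $a_G$ also appear when we delete $e$ from $K_{M|F}$. This is what allows us to combine the two deletion formulas.

**Lemma 3.3.** *Let $F\in\mathcal L(M)$ and $G:=F-e$. If $e\notin F$, then $K_{M|F}=K_{N|G}$. If $e\in F$, then*
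$$K_{M|F}=t^{\operatorname{rk}F-\operatorname{rk}G}\,K_{N|G}-q\,K_{(M/e)|G}.$$

*Proof.* If $e\notin F$, then $M|F=N|G$. Suppose that $e\in F$.

If $e$ is not a coloop of $M|F$, then $\operatorname{rk}G=\operatorname{rk}F$ and
$$\chi_{M|F}=\chi_{N|G}-\chi_{(M/e)|G}.$$
The last matroid has rank $\operatorname{rk}F-1$. Evaluating at $t/q$ and multiplying by $q^{\operatorname{rk}F}$ gives the formula.

If $e$ is a coloop of $M|F$, then $\operatorname{rk}G=\operatorname{rk}F-1$ and $(M/e)|G=N|G$. Since $\chi_{M|F}(x)=(x-1)\chi_{N|G}(x)$, we have $K_{M|F}=(t-q)K_{N|G}$, as required. $\square$

We can now prove the recursion.

**Theorem 3.4.** *With the notation above,*
$$\Phi_M=\Phi_{M\backslash e}+(1+t+u)\,\Phi_{M/e}+\sum_{H\in\mathcal S}\tau_H\,t^{(d-\operatorname{rk}H)/2}\,\Phi_{M|H}.$$
*In particular,*
$$m_M=m_{M\backslash e}+2\,m_{M/e}+\sum_{H\in\mathcal S}\tau_H\,m_{M|H}.$$

*Proof.* Substituting Lemma 3.3 into $(*)$, we obtain
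$$(-1)^d\Phi_M=\sum_{G\in\mathcal L(N)}K_{N|G}\,a_G\ -\ q\sum_{\substack{F\in\mathcal L(M)\\ e\in F}}K_{(M/e)|(F-e)}\,P_{M/F}.$$

The sets $F-e$ in the second sum are exactly the flats of $M/e$, and $(M/e)/(F-e)=M/F$. By $(*)$, that sum equals $(-1)^{d-1}\Phi_{M/e}$.

In the first sum, substitute Lemma 3.2 and interchange the order of summation. Since $N|H=M|H$, the result is
$$(-1)^d\Phi_N+\sum_{H\in\mathcal S}\tau_H\,t^{(d-\operatorname{rk}H)/2}\,(-1)^{\operatorname{rk}H}\,\Phi_{M|H}.$$

Finally, $\tau_H=0$ unless $\operatorname{rk}H\equiv d\pmod 2$. Multiplying through by $(-1)^d$ gives the first formula. For the second, put $u=0$ and $t=1$. $\square$

*Example 3.5.* Let $M$ be the uniform matroid $U_{2,3}$. Then $M\backslash e$ is Boolean, $M/e$ has rank one, $\mathcal S=\{\emptyset\}$, and $\tau_\emptyset=1$. Thus
$$\Phi_M=u^2+(1+t+u)u+t,\qquad \Phi_M(k-1,1)=2k^2-2k+1.$$
Here $X$ is a quadric cone in $\mathbb C^3$. The Milnor fibre of a generic form of degree $k$ is a $k$-sheeted cover of a conic with $2k$ points removed. The Milnor number is therefore $1-k(2-2k)$, in agreement with Proposition 2.2.

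## Section 4. POSITIVITY AND ITS CONSEQUENCES

We continue with a loopless matroid $M$ of rank $d$.

**Theorem 4.1.** *There are unique integers $c_{ij}(M)$, indexed by $i,j\geq0$ with $i+2j\leq d$, such that*
$$\Phi_M=\sum_{i,j}c_{ij}(M)\,u^i\,t^j\,(1+t)^{d-i-2j},$$
*and all of them are non-negative.*

*Proof.* For fixed $i$, the polynomials $t^j(1+t)^{d-i-2j}$ vanish to different orders at $t=0$. This gives uniqueness.

Let $\mathcal C_d$ be the set of non-negative integer combinations of the polynomials $u^it^j(1+t)^{d-i-2j}$. It is closed under addition, and
$$(1+t+u)\,\mathcal C_{d-1}\subseteq\mathcal C_d,\qquad t^s\,\mathcal C_{d-2s}\subseteq\mathcal C_d .$$
We show that $\Phi_M\in\mathcal C_d$ by induction on $|E|$.

If $M$ is Boolean, including the case $E=\emptyset$, use Proposition 1.2.ii. If $M$ has two parallel elements, delete one of them.

In the remaining case, $M$ is simple and has an element $e$ which is not a coloop, so Theorem 3.4 applies. The matroids $M\backslash e$, $M/e$, and $M|H$ are loopless and have fewer elements than $M$. By (P3), each $\tau_H$ is a non-negative integer. Hence every term on the right-hand side of the recursion lies in $\mathcal C_d$. $\square$

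Putting $u=0$ and $t=1$ proves Wang's conjecture. Putting only $t=1$ shows that the numbers $\Phi_M(k-1,1)$ of Proposition 2.2 are given, for every matroid, by a polynomial in $k-1$ with non-negative coefficients.

To decide when $m_M$ vanishes, we keep the variable $t$.

**Definition 4.2.** We write $\gamma_j(M):=c_{0j}(M)$, with $\gamma_j(M):=0$ if $j<0$ or $2j>d$. The *graded microlocal multiplicity* is
$$m_M(t):=\Phi_M(0,t)=\sum_j\gamma_j(M)\,t^j(1+t)^{d-2j}.$$

By Theorem 4.1, the coefficients of $m_M(t)$ are non-negative, symmetric about $d/2$, and unimodal.

For $d\geq1$, Crapo's invariant is $\beta(M):=(-1)^{d-1}\chi_M'(1)$. It is non-negative, and it is positive if and only if $M$ is connected [**C**].

**Proposition 4.3.**

i) *If $d\geq1$, then $\gamma_0(M)=0$.*

ii) *If $d\geq2$, then $\gamma_1(M)=\beta(M)$.*

iii) *If $d$ is even, then $\gamma_{d/2}(M)=(-1)^{d/2}Z_M(-1)$.*

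*Proof.* For i) and ii), we use induction on $|E|$. Both statements hold for Boolean matroids, and both depend only on $\mathcal L(M)$. We may therefore assume that $M$ is simple and not Boolean, which forces $d\geq2$. Choose $e$ which is not a coloop. Theorem 3.4 gives
$$\gamma_j(M)=\gamma_j(M\backslash e)+\gamma_j(M/e)+\sum_{\substack{H\in\mathcal S\\ d-\operatorname{rk}H\text{ even}}}\tau_H\;\gamma_{j-(d-\operatorname{rk}H)/2}(M|H).\tag{$\ddagger$}$$

For $j=0$, the last sum vanishes because $d-\operatorname{rk}H\geq2$, and the other two terms vanish by induction. This proves i).

Let $j=1$. By i), a term of the last sum can be non-zero only if $H=\emptyset$ and $d=2$. In that case the term equals $1$, while $\gamma_1(M/e)=0$ and $\beta(M/e)=1$. Thus, for every $d\geq2$, the inductive hypothesis gives
$$\gamma_1(M)=\beta(M\backslash e)+\beta(M/e)=\beta(M).$$

For iii), put $u=0$ and $t=-1$ in Proposition 1.2.iii. Then $q=0$, and so $m_M(-1)=Z_M(-1)$. On the other hand, $m_M(-1)=(-1)^{d/2}\gamma_{d/2}(M)$. $\square$

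**Corollary 4.4.** *If $d\geq2$, then $m_M\geq2^{d-2}\beta(M)$, with equality for $d=2,3$. For all $M$, we have $m_M=0$ if and only if $M$ has a connected component of rank one.*

*Proof.* Since $m_M=\sum_j2^{d-2j}\gamma_j(M)$, the first statement follows from Theorem 4.1 and Proposition 4.3. Hence a connected matroid of rank at least two has positive multiplicity, while a matroid of rank one has multiplicity zero. Now use Proposition 1.2.i. $\square$

This completes the proof of Theorem 0.2. In the language of Remark 2.3, the next corollary says when the characteristic cycle is irreducible and when it is reduced.

**Corollary 4.5.** *Suppose that $M$ is simple.*

i) *$m_{M/F}=0$ for all flats $F\neq E$ if and only if $M$ is Boolean.*

ii) *$m_{M/F}\leq1$ for all flats $F$ if and only if every connected component of $M$ is $U_{1,1}$ or $U_{2,3}$.*

*Proof.* Each component of $M$ is the contraction of $M$ by a flat. By Corollary 4.4, a component of rank at least three has multiplicity at least two. A component of rank two is $U_{2,n}$ for some $n\geq3$, and it has multiplicity $n-2$. This proves that the conditions are necessary.

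Conversely, each of the two classes is preserved by contracting a flat and simplifying. Sufficiency therefore follows from multiplicativity. $\square$

**Corollary 4.6.** *Suppose that $M$ is connected, and let $M'$ be a connected minor of rank $d'\geq1$. Then $\gamma_j(M)\geq\gamma_j(M')$ for all $j$. In particular, $m_M\geq2^{d-d'}m_{M'}$.*

*Proof.* Let $e$ be an element of $M$ which is not in $M'$. By a theorem of Brylawski and Seymour (see [**O**, §4.3]), one of $M\backslash e$ and $M/e$ is connected and has $M'$ as a minor. Call it $M_1$. It is connected of positive rank, and so it is loopless. By induction, it suffices to show that $\gamma_j(M)\geq\gamma_j(M_1)$.

If $e$ is parallel to another element, then $M/e$ has a loop. Thus $M_1=M\backslash e$, and equality holds. Otherwise, $\{e\}$ is a flat. Since $M$ is connected and has at least two elements, $e$ is not a coloop. Then $(\ddagger)$ holds, and all of its terms are non-negative. $\square$

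*Example 4.7.* Let $M$ be the Vámos matroid, which is not realizable over any field. It has rank four, with $8$ points, $28$ lines, $36$ three-point planes, and $5$ four-point planes. From these data, one finds that
$$\beta(M)=15,\qquad Z_M=1+41t+100t^2+41t^3+t^4.$$
Proposition 4.3 gives $m_M(t)=15t(1+t)^2+20t^2$, and so $m_M=80$. The alternating sum of Proposition 1.2.iii, grouped by rank, is $184-544+776-816+480=80$.

We finish with an upper bound. The *inverse Kazhdan–Lusztig polynomials* $Q_M(t)$ of Gao and Xie [**G-X**] equal $1$ in rank zero, and they satisfy
$$\sum_F(-1)^{d-\operatorname{rk}F}P_{M|F}\,Q_{M/F}=0\qquad\text{for }d>0 .$$
Their coefficients are non-negative [**BHMPW**]. Let $h_M(z):=z^dT_M(1/z,0)$ be the $h$-polynomial of the broken circuit complex.

**Corollary 4.8.** *We have*
$$h_M(1+t)=\sum_Fm_{M|F}(t)\,Q_{M/F}(t).$$
*Consequently, if $d>0$, then $m_M(t)+Q_M(t)\leq h_M(1+t)$, coefficient by coefficient.*

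*Proof.* Apply $(*)$ to each $M|F$, multiply by $(-1)^{d-\operatorname{rk}F}Q_{M/F}$, and sum over $F$. The defining relation for $Q$ gives
$$(-1)^dK_M=\sum_F\Phi_{M|F}\,Q_{M/F}.$$
At $u=0$, the left-hand side is $h_M(1+t)$. By Theorem 4.1, every summand on the right has non-negative coefficients. Keeping only $F=\emptyset$ and $F=E$ gives the inequality. $\square$

## §5. Concluding remarks

For a complex arrangement, the non-negativity of $m_M$ expresses the fact that certain vanishing cycles are concentrated in one degree. Our proof for general matroids is numerical, and its only deep input is (P3). We have not constructed a vector space which takes the place of the vanishing cycles. It would be interesting to build one from the intersection cohomology modules of [**BHMPW**].

We have also given a geometric meaning to $\Phi_M$ only at $t=1$. The symmetry and unimodality of $m_M(t)$ suggest that, in the realizable case, $t$ records the weight filtration on the vanishing cycles of a generic linear form. We leave this as a question.
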